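\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\nnegrk}{\operatorname{rank}_+}
\newcommand{\xc}{\operatorname{xc}}
\newcommand{\cmin}{c_{\mathrm{min}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Nonnegative factorizations and randomized protocols, one bit at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extension complexity of a polytope is the least number of facets of a polyhedron that projects onto it. Yannakakis identified this number with the nonnegative rank of the slack matrix. Faenza, Fiorini, Grappe and Tiwary [\emph{Math.\ Program.}, 153(1):75--94 (2015)] then showed that the binary logarithm of the nonnegative rank of a matrix, rounded up, is the number of bits that two players must exchange to compute the matrix in expectation. We give a simpler proof of their theorem. Both directions come from one observation: an extra bit of communication buys exactly one addition of two diagonally scaled matrices. The proof also isolates an exception at rank one. Separately, we give a self-contained proof of their lower bound for protocols of small variance, with the optimal order of dependence on the variance.
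\end{abstract}

\section{Introduction}

A polytope with very many facets can be the projection of a polyhedron with few. When this happens, a linear program over the polytope can be replaced by a much smaller one, called an \textsl{extended formulation} (see Conforti, Cornu\'ejols and Zambelli~\cite{CCZ} for a survey). Yannakakis~\cite{Yannakakis} proved that finding a small extended formulation is the same as finding a small nonnegative factorization of the slack matrix of the polytope. He also obtained such factorizations from deterministic communication protocols.

Faenza, Fiorini, Grappe and Tiwary~\cite{FFGT} found a model of communication that captures factorizations exactly, and they credit Zhang~\cite{Zhang} with an independent discovery of the correspondence. In this model the players toss private coins and output a nonnegative number, which has to be correct only in expectation. The main theorem of~\cite{FFGT} says that the least complexity of such a protocol for a matrix $S$ is $\lceil \lg \nnegrk(S) \rceil$.\footnote{We write $\lg$ and $\ln$ for the logarithms in base $2$ and base $\mathrm{e}$.} A quantum analogue was given by Fiorini, Massar, Pokutta, Tiwary and de Wolf~\cite{FMPTW}.

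The proof in~\cite{FFGT} consists of two different constructions. To pass from a protocol to a factorization, one writes the probability of reaching each node as a product along a path, sorts the factors by player, and merges the output at each leaf into the appropriate factor. To go back, one normalizes a factorization and lets Alice sample and transmit the index of a term, a step which in turn has to be realized by binary moves. Szusterman~\cite{Szusterman} recently gave a version of the theorem for Markovian protocols, where the factorization is again obtained from products along paths.

\paragraph{Our contribution} The original proof is already short. Our aim is to replace its two constructions by a single, smaller argument.

\begin{itemize}
\item We prove the main theorem of~\cite{FFGT} by looking only at the first bit of a protocol (Theorem~\ref{thm:main}). This gives a recurrence for the set of matrices computable with $c$ bits, and the set of matrices of nonnegative rank at most $2^c$ obeys the same recurrence by definition. Since the recurrence is an equality, it yields both directions together. No path products, traversal probabilities or encodings of indices are needed. The base case shows that the formula of~\cite{FFGT} needs a correction at rank one (Section~\ref{sec:rankone}).

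\item We reprove the variance bound of~\cite{FFGT} without quoting the randomized lower bound for set disjointness~\cite{KS,Razborov}, on which the original proof rests. For normalized variance $\sigma^2$ we obtain $n/(18(1+\sigma^2))$ in place of $\Omega(n(1-\sigma^2))$ (Theorem~\ref{thm:variance}). This part streamlines known arguments, which are credited in Section~\ref{sec:variance}. The main theorem does not depend on it.
\end{itemize}

Induction on a protocol tree is of course a standard device (see Kushilevitz and Nisan~\cite{KN}). We also borrow from~\cite{FFGT} the idea of trading smaller probabilities for larger outputs, and the lemma on row partitions in that paper is a special case of one inclusion in our recurrence. What we have not seen before is the use of the exact recurrence as the whole proof.

\section{Preliminary definitions}

Fix nonempty finite sets $X$ and $Y$. For $r \geqslant 1$, let $\cR_r$ be the set of all matrices $a_1b_1 + \cdots + a_rb_r$, where the $a_k \in \mathbb{R}_+^X$ are column vectors and the $b_k \in \mathbb{R}_+^Y$ are row vectors, possibly zero. The \textsl{nonnegative rank} $\nnegrk(S)$ of a nonzero matrix $S \in \mathbb{R}_+^{X \times Y}$ is the least $r$ with $S \in \cR_r$. That of the zero matrix is $0$.

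Let $\cD$ denote the set of nonnegative diagonal matrices, of whichever order fits the context. For sets of matrices we write $\mathcal{A} + \mathcal{B} = \{A + B : A \in \mathcal{A},\ B \in \mathcal{B}\}$, and similarly for products. Directly from the definition,
\begin{equation}
\label{eq:rank}
\cR_r + \cR_s = \cR_{r+s} \qquad \text{and} \qquad \cD\cR_r = \cR_r\cD = \cR_r.
\end{equation}

The \textsl{extension complexity} $\xc(P)$ of a polytope $P$ is the least number of facets of a polyhedron having $P$ as a linear image. The \textsl{slack matrix} $S(P)$ has a row for each facet, given by an inequality $h(x) \geqslant 0$, and a column for each vertex $v$. The corresponding entry is $h(v)$. We need the next result only to restate the main theorem for polytopes.

\begin{theorem}[Yannakakis~\cite{Yannakakis}]
\label{thm:yannakakis}
Every polytope $P$ of dimension at least $1$ satisfies $\xc(P) = \nnegrk(S(P))$.
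\end{theorem}

\section{The communication model}

We use the model of~\cite{FFGT}. Alice holds $x \in X$ and Bob holds $y \in Y$. A \textsl{protocol} is a finite rooted binary tree, each of whose nodes is owned by one of the players. Its \textsl{complexity} is the height of the tree. An execution starts at the root and proceeds as follows.
\begin{itemize}
\item At an internal node, the owner moves to the left child with probability $p_0$, moves to the right child with probability $p_1$, and otherwise aborts with output $0$. Here $p_0$ and $p_1$ are nonnegative functions of the node and of the owner's input, with $p_0 + p_1 \leqslant 1$.
\item At a leaf, the owner outputs a nonnegative number that is a function of the leaf and of the owner's input.
\end{itemize}
A missing child can be replaced by a leaf with output $0$, so we may assume that internal nodes have two children.

The protocol \textsl{computes $S$ in expectation} if its expected output on each input $(x,y)$ is $S(x,y)$. We denote by $\cmin(S)$ the least complexity of such a protocol. If $\xi_{x,y}$ is the output on input $(x,y)$, the \textsl{normalized variance} $\sigma^2$ of the protocol is the largest variance of $\xi_{x,y}/S(x,y)$ over the inputs with $S(x,y) > 0$.

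\section{Protocols vs.\ factorizations}

\begin{theorem}[Faenza, Fiorini, Grappe and Tiwary~\cite{FFGT}]
\label{thm:main}
Let $S \in \mathbb{R}_+^{X \times Y}$ and let $c \geqslant 1$ be an integer. Some protocol of complexity at most $c$ computes $S$ in expectation if and only if $\nnegrk(S) \leqslant 2^c$. Hence, whenever $\nnegrk(S) \geqslant 2$,
\[
\cmin(S) = \lceil \lg \nnegrk(S) \rceil.
\]
\end{theorem}

\begin{proof}
Let $\cP_c$ be the set of matrices computed in expectation with complexity at most $c$. If Alice moves first, a protocol computes $D_0S_0 + D_1S_1$, where $S_0, S_1$ are the matrices computed by the two subtrees and $D_0, D_1 \in \cD$ carry her probabilities $p_0(x), p_1(x)$ on their diagonals. If Bob moves first, it computes $S_0D_0 + S_1D_1$. The constraint $D_0 + D_1 \leqslant I$ is no restriction, because we can divide $D_0$ and $D_1$ by a large number and multiply all outputs by that number. A lone leaf also fits this form, as $S = IS + 0S$. So for all $c \geqslant 0$,
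\begin{equation}
\label{eq:bit}
\cP_{c+1} = (\cD\cP_c + \cD\cP_c) \,\cup\, (\cP_c\cD + \cP_c\cD).
\end{equation}
Now $\cP_0$ consists of the nonnegative matrices with entries of the form $a(x)$ or of the form $b(y)$. Scaling their rows, or their columns, gives exactly those with entries $a(x)b(y)$. That is, $\cD\cP_0 = \cP_0\cD = \cR_1$. By \eqref{eq:rank} and \eqref{eq:bit} we get $\cP_1 = \cR_2$, and $\cP_c = \cR_r$ implies $\cP_{c+1} = \cR_{2r}$. Therefore $\cP_c = \cR_{2^c}$ for all $c \geqslant 1$.
\end{proof}

Since $\cP_0 \subseteq \cR_1$, the ``only if'' part also holds for $c = 0$. Matrices of nonnegative rank at most $1$ are settled in Section~\ref{sec:rankone}. They do not arise from polytopes.

\begin{cor}[\cite{FFGT}]
Every polytope $P$ of dimension at least $1$ satisfies $\cmin(S(P)) = \lceil \lg \xc(P) \rceil$.
\end{cor}

\begin{proof}
The matrix $S(P)$ has a zero entry, but no zero row or column. Thus $S(P) \notin \cR_1$, and Theorems~\ref{thm:yannakakis} and~\ref{thm:main} apply.
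\end{proof}

\section{Two examples}

The first example completes the determination of $\cmin$. The second one shows how variance can be traded for communication.

\subsection{Matrices of rank one}
\label{sec:rankone}

Let $S \in \cR_1$. Then $S \in \cR_2 = \cP_1$. By the description of $\cP_0$, we have $\cmin(S) = 0$ if $S(x,y)$ depends on at most one of its arguments, and $\cmin(S) = 1$ otherwise. For instance,
\[
S = \begin{pmatrix} 1 & 2 \\ 2 & 4 \end{pmatrix}
\qquad \text{has} \qquad \cmin(S) = 1 \quad \text{and} \quad \lceil \lg \nnegrk(S) \rceil = 0.
\]
So the hypothesis $\nnegrk(S) \geqslant 2$, which is not stated in~\cite{FFGT}, cannot be dropped when complexity is defined as height.

The discrepancy is a matter of accounting. For rank one, the protocol of~\cite{FFGT} has Alice choose between aborting and moving to a unique child, and this move is not counted. Suppose that we declare all such moves free. Each of them multiplies the computed matrix by a member of $\cD$. This enlarges $\cP_0$ to $\cR_1$ and, by \eqref{eq:rank}, adds nothing at the later steps of the induction. Under that convention, our proof gives the formula for every nonzero $S$.

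\subsection{The intersection matrix}
\label{sec:intersection}

Let $S(A,B) = |A \cap B|$ for subsets $A, B$ of $[n] = \{1,\ldots,n\}$, and let $k \leqslant n$ be a power of two. Split $[n]$ into $k$ blocks of size at most $\lceil n/k \rceil$. Alice sends $\lg k$ fair random bits, which select a block $L$, and then sends $A \cap L$. Bob outputs $\xi = k\,|A \cap B \cap L|$. We have $\E\,\xi = S(A,B)$ and $0 \leqslant \xi \leqslant k\,S(A,B)$, so $\E\,\xi^2 \leqslant k\,S(A,B)^2$. The protocol therefore has complexity at most $\lg k + \lceil n/k \rceil$, and $1 + \sigma^2 \leqslant k$.

\section{Why low variance forces high complexity}
\label{sec:variance}

Following~\cite{FFGT}, we say that \textsl{set disjointness on $[n]$ embeds in} $S \in \mathbb{R}_+^{X \times Y}$ if there are maps $\alpha : 2^{[n]} \to X$ and $\beta : 2^{[n]} \to Y$ such that $S(\alpha(A),\beta(B)) = 0$ exactly when $A \cap B = \varnothing$. We first prove a lower bound on nonnegative rank, and then apply it to the probability that a protocol for such an $S$ outputs zero.

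\subsection{A bound on the nonnegative rank}

Up to its constant, Lemma~\ref{lem:disj} below is due to Braverman and Moitra~\cite{BM}; see also Braun and Pokutta~\cite{BP} and G\"o\"os and Watson~\cite{GW}. The random partition and the square-root computation in our proof come from Razborov~\cite{Razborov} and Bar-Yossef, Jayram, Kumar and Sivakumar~\cite{BJKS}, in the refined form of~\cite{BP,GW}. Our only change is to replace the information theory by Lemma~\ref{lem:bias}. That lemma is an averaged form of the classical level-1 inequality (see O'Donnell~\cite{ODonnell}), proved by the usual exponential moment argument.

\begin{lemma}
\label{lem:bias}
Let $\varepsilon$ be uniform in $\{-1,1\}^n$, and let $K$ be a random variable on the same probability space that takes at most $r$ values. Then $\sum_{i=1}^n \E\big[\E[\varepsilon_i \mid K]^2\big] \leqslant 2 \ln r$.
\end{lemma}

\begin{proof}
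For each value $k$ of positive probability, put $m_k = \E[\varepsilon \mid K = k]$ and $W_k = \langle m_k, \varepsilon \rangle - \|m_k\|^2/2$. The inequality $\cosh t \leqslant \mathrm{e}^{t^2/2}$ gives $\E\,\mathrm{e}^{W_k} \leqslant 1$. By Jensen's inequality,
\[
\exp\big(\tfrac12 \E \|m_K\|^2\big) = \exp(\E\, W_K) \leqslant \E\,\mathrm{e}^{W_K} \leqslant \sum_k \E\,\mathrm{e}^{W_k} \leqslant r. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:disj}
Let $N$ be a nonnegative matrix whose rows and columns are indexed by the subsets of $[n]$. Suppose that $N(A,B) = 1$ when $A \cap B = \varnothing$, and $N(A,B) \leqslant 1-p$ when $|A \cap B| = 1$. Then $\nnegrk(N) \geqslant \mathrm{e}^{np/16}$.
\end{lemma}

\begin{proof}
Write $N(A,B) = \sum_{k=1}^r a_k(A)b_k(B)$ with $a_k, b_k \geqslant 0$. Draw $T \subseteq [n]$ and $\varepsilon \in \{-1,1\}^n$ uniformly and independently, and let
\[
A = \{j \in T : \varepsilon_j = 1\}, \qquad B = \{j \in [n] \setminus T : \varepsilon_j = 1\}.
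\]
These sets are disjoint, so the numbers $a_k(A)b_k(B)$ sum to $1$. Draw $K \in [r]$ with these probabilities. Applying Lemma~\ref{lem:bias} for each fixed $T$ gives
\[
\sum_{i=1}^n \E\big[\E[\varepsilon_i \mid T,K]^2\big] \leqslant 2 \ln r.
\]
It remains to show that each term on the left is at least $p/8$.

Fix $i$, and condition from now on upon an arbitrary value of $T \setminus \{i\}$. Let $A_0 = A \setminus \{i\}$ and $A_1 = A \cup \{i\}$, and define $B_0, B_1$ likewise. For $s,t \in \{0,1\}$, the sets $A_s$ and $B_t$ depend on disjoint groups of the signs $\varepsilon_j$ with $j \neq i$. Hence
\[
w_{st} = w_{st}(k) := \E[a_k(A_s)b_k(B_t)] = \E[a_k(A_s)] \cdot \E[b_k(B_t)],
\]
and so $w_{10}w_{01} = w_{00}w_{11}$. By the hypothesis on $N$, the sum $\sum_k w_{st}$ is at most $1-p$ if $s = t = 1$, and equals $1$ otherwise.

Given that $i \in T$, the events $\{K = k,\ \varepsilon_i = 1\}$ and $\{K = k,\ \varepsilon_i = -1\}$ have probabilities $w_{10}/2$ and $w_{00}/2$. In this case the mean of $\E[\varepsilon_i \mid T,K]^2$ is
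\[
\frac12 \sum_k \frac{(w_{10} - w_{00})^2}{w_{10} + w_{00}} \geqslant \frac12 \sum_k \big(\sqrt{w_{10}} - \sqrt{w_{00}}\big)^2,
\]
where $0/0$ is read as $0$. Given that $i \notin T$, the same holds with $w_{01}$ in place of $w_{10}$. The two cases are equally likely, so
\begin{align*}
\E\big[\E[\varepsilon_i \mid T,K]^2\big]
&\geqslant \frac14 \sum_k \Big( \big(\sqrt{w_{10}} - \sqrt{w_{00}}\big)^2 + \big(\sqrt{w_{01}} - \sqrt{w_{00}}\big)^2 \Big)\\
&\geqslant \frac18 \sum_k \big(\sqrt{w_{10}} - \sqrt{w_{01}}\big)^2
\geqslant \frac18 \sum_k (w_{10} + w_{01} - w_{00} - w_{11}) \geqslant \frac{p}{8}.
\end{align*}
The second step uses $u^2 + v^2 \geqslant (u-v)^2/2$. The third uses $2\sqrt{w_{10}w_{01}} = 2\sqrt{w_{00}w_{11}} \leqslant w_{00} + w_{11}$.
\end{proof}

\subsection{The bound for protocols}

\begin{theorem}
\label{thm:variance}
Suppose that set disjointness on $[n]$ embeds in $S$, and that a protocol of complexity $c$ computes $S$ in expectation. If its output is nonzero with probability at least $p$ on every input with $S(x,y) > 0$, then $c \geqslant np/18$. In particular, its normalized variance $\sigma^2$ satisfies
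\[
c \geqslant \frac{n}{18(1+\sigma^2)} \geqslant \frac{n(1-\sigma^2)}{18}.
\]
\end{theorem}

\begin{proof}
Let $Z(x,y)$ be the probability of output $0$. For a lone leaf, $Z \in \cR_1$. If Alice moves first, then
\[
Z = D_0Z_0 + D_1Z_1 + (I - D_0 - D_1)J,
\]
where $Z_0, Z_1$ are the corresponding matrices of the subtrees and $J$ is the all-ones matrix. The case of Bob is symmetric. By \eqref{eq:rank} and induction, $\nnegrk(Z) \leqslant 3^c$, and the same bound holds for $N(A,B) := Z(\alpha(A),\beta(B))$.

A nonnegative output with mean zero vanishes almost surely, so $N = 1$ on disjoint pairs. On all other pairs, $N \leqslant 1-p$. Lemma~\ref{lem:disj} gives $c \ln 3 \geqslant np/16$, and $16 \ln 3 < 18$.

Finally, let $S(x,y) > 0$ and $\eta = \xi_{x,y}/S(x,y)$. By the Cauchy--Schwarz inequality,
\[
1 = (\E\,\eta)^2 \leqslant \Pr[\eta > 0] \cdot \E\,\eta^2 \leqslant \Pr[\eta > 0]\,(1+\sigma^2).
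\]
We may therefore take $p = 1/(1+\sigma^2)$.
\end{proof}

For $k \leqslant n/\lg n$, the protocols of Section~\ref{sec:intersection} meet the bound $n/(18(1+\sigma^2))$ up to a constant factor.

Faenza \emph{et al.}~\cite{FFGT} embed set disjointness on $\Omega(n)$ elements in the slack matrices of the spanning tree and perfect matching polytopes of the complete graph on $n$ vertices. With those embeddings, Theorem~\ref{thm:variance} shows that a protocol of complexity $O(\lg n)$ for the spanning tree polytope has $\sigma^2 = \Omega(n/\lg n)$. For the perfect matching polytope, Rothvoss~\cite{Rothvoss} has since proved that the extension complexity is exponential, with no assumption on the variance.

\section{Concluding remarks}

The two sets in the union \eqref{eq:bit} turned out to be equal, so it does not matter who speaks first. In fact the whole pattern of communication can be prescribed. Fix a tree with $r \geqslant 2$ leaves in which every internal node has two children. Assign owners in any way such that each leaf and its parent have different owners. Then the protocols on this tree compute exactly the matrices in $\cR_r$. Indeed, after scaling at the root, a child that is a leaf contributes $\cR_1$, a subtree with $s \geqslant 2$ leaves contributes $\cR_s$ by induction, and the two contributions add by \eqref{eq:rank}. The computing power of such a tree thus depends only on its number of leaves.

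\end{document}
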